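\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\theta}
\newcommand{\GO}{\Omega}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Wirtinger relations and tree formulas for Milnor's invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kravchenko and Polyak that a
signed count of planar trees in a Gauss diagram is an invariant of ordered
(classical or virtual) tangles and computes Milnor's $\mu$-invariants.
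Each tree is read as an iterated commutator. The resulting sums over trees
satisfy the Wirtinger relations, so they are the Magnus expansions of the
meridians. Both parts of the theorem follow by taking one coefficient.
\end{abstract}

\subjclass[2020]{57K10; 57K12; 57K16}
\keywords{tangles, $\mu$-invariants, Gauss diagrams, planar trees,
Magnus expansion}

\maketitle

\section{Introduction}
Milnor \cite{Mi1,Mi2} measured higher order linking by expanding a parallel
of one component of a link in terms of the meridians. The coefficients with
distinct indices give invariants of link-homotopy. For closed links they
are defined only as residues. For string links they are integers
$\mu_{i_1\dots i_r,j}$, and they determine the link-homotopy class
\cite{HL}.

The first of these integers is the linking number, which is a signed count
of crossings. Kravchenko and Polyak \cite{KP} found a count of the same
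kind for all of them, in the form of a Gauss diagram formula \cite{PV,GPV}.
For a set $I=\{i_1<\dots<i_r\}$ and an index $j\notin I$ they count planar
trees with leaves on the strings $I$ and a trunk on the string $j$. They
show that the result $Z_{I,j}$ is an invariant of classical and virtual
tangles \cite[Theorem 3.3]{KP}, and that it equals $\mu_{i_1\dots i_r,j}$
if $j<i_1$ \cite[Theorem 4.6]{KP}.

Their proof of invariance examines the six orderings of the strings in the
third Reidemeister move. The identification with $\mu$ is indirect. They
derive a skein relation for $Z_{I,j}$, which involves reconnecting strings
and reversing orientations, and match it with the skein relation for $\mu$
proved by Polyak \cite{P}. Komendarczyk and Michaelides \cite{KM}, who
extended the formulas to closed links, quote both results from \cite{KP}.
We know of no other proof.

\subsection{Brief statement of results}
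We prove both statements, for all classical and virtual tangles, by one
computation. Suppose that a string passes under a crossing of sign $\eps$.
In the reduced Magnus expansion, the Wirtinger relation changes its
meridian $1+M$ by the rule
$$M\longmapsto M+\eps\,[M,N],$$
where $1+N$ is the meridian of the overpass. Trees obey the same rule: a
tree either avoids this crossing, or is a pair of smaller trees joined
there. Hence the expansion of a meridian is a sum over trees
(Proposition \ref{prop:main}). The planar trees are those which contribute
to a monomial with increasing indices (Lemma \ref{lem:planar}). Invariance
(Theorem \ref{thm:invt}) and the equality with $\mu$ (Theorem \ref{thm:mu})
are then immediate. We need neither of the two skein relations, and we do
not have to follow trees through Reidemeister moves. The argument also
constructs the Magnus expansion of a tangle, so it does not depend on the
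structure of the reduced tangle group.

The tools are standard. The reduced Magnus expansion comes from \cite{Mi1}.
Computing it by repeated substitution in the Wirtinger relations, which
underlies Lemma \ref{lem:unique}, is Milnor's algorithm \cite{Mi2}; for
virtual and welded versions see \cite{DK,ABMW,MWY}. Trees are used to encode
commutators in the study of $\mu$-invariants in \cite{HM,MY}, and a recursion
generating planar tree diagrams, by adding leaves, is given in \cite{KM}.
Our contribution is the observation that tree subdiagrams solve the
Wirtinger relations exactly, and the proof that results from it.

Section \ref{sec:prelim} fixes the conventions on Gauss diagrams and
$\mu$-invariants. In Section \ref{sec:trees} we recall tree diagrams and
compute the expansion of a meridian. The two theorems are deduced in
Section \ref{sec:properties}.

\section{Preliminaries}\label{sec:prelim}

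\subsection{Tangles and Gauss diagrams}
Our tangles consist of $n$ ordered oriented strings and have no closed
components. A {\em Gauss diagram} $G$ of a tangle $L$ consists of $n$
oriented intervals, also called strings, numbered from left to right. Each
crossing is recorded by an arrow from the overpass to the underpass,
labelled by the sign of the crossing. A {\em virtual tangle} is an arbitrary
diagram of this kind, considered modulo the Reidemeister moves
$\GO1$--$\GO3$; see \cite{Ka,GPV}. We never assume that $G$ is realizable.

A {\em subdiagram} $S$ of $G$ is obtained by keeping a subset of the arrows,
and $\eps(S)$ is the product of their signs. An {\em arrow diagram} is a
Gauss diagram without signs. For an arrow diagram $A$, the number
$\langle A,G\rangle$ is the sum of $\eps(S)$ over the subdiagrams $S$ which
become $A$ when their signs are forgotten.

\subsection{The tangle group}\label{sub:group}
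The arrowheads of $G$ cut the strings into {\em arcs}. The (upper)
{\em tangle group} $\pi$ is generated by the arcs, with one relation
\begin{equation}\label{eq:wirt}
x'=y^{-\eps}\,x\,y^{\eps}
\end{equation}
for each arrow. Here $\eps$ is the sign of the arrow, its tail lies on the
arc $y$, and its head separates the arc $x$ from the next arc $x'$. For a
classical tangle this is the Wirtinger presentation of the fundamental group
of the complement.

Let $m_j$ be the first arc of the $j$-th string (the {\em canonical
meridian}) and let $m'_j$ be its last arc. The {\em canonical parallel} is
$l_j=m_j^{-f}y_1^{\eps_1}\cdots y_s^{\eps_s}$. The factors $y^\eps$ come
from the successive arrowheads on this string, and $f$ is the sum of the
signs of the arrows with both ends on it. By \eqref{eq:wirt}, each arc of
the $j$-th string is conjugate to $m_j$, and
\begin{equation}\label{eq:last}
m'_j=l_j^{-1}m_j\,l_j .
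\end{equation}

As is well known \cite{Ka,GPV}, a Reidemeister move induces an isomorphism of
tangle groups, and this isomorphism preserves all $m_j$ and $m_j'$. Indeed,
the relation added by $\GO1$ just says that $x'=x$. In $\GO2$ and $\GO3$ one
eliminates the short arc between two adjacent arrowheads. The presentations
then agree by the identities $(x^y)^{y^{-1}}=x$ and $(x^y)^z=(x^z)^{y^z}$,
where $x^y=y^{-1}xy$.

\subsection{Milnor's $\mu$-invariants}
Let $R$ be the quotient of the free associative ring
$\Z\langle X_1,\dots,X_n\rangle$ by the monomials with a repeated variable.
The remaining monomials form a basis of $R$. By a {\em Magnus expansion} of
$G$ we mean a homomorphism
$$\Gt:\pi\to R^\times\qquad\text{with}\qquad
\Gt(m_i)=1+X_i,\quad i=1,\dots,n.$$

\begin{lem}\label{lem:unique}
A Gauss diagram has at most one Magnus expansion.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by the $X_i$, so that $J^{n+1}=0$. Suppose
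that two expansions agree modulo $J^d$, as they do for $d=0$. Each arc has
the form $g^{-1}m_ig$, and $\Gt(g^{-1}m_ig)=1+\Gt(g^{-1})X_i\,\Gt(g)$.
So they agree modulo $J^{d+1}$ on the arcs, and hence on all of $\pi$.
\end{proof}

Existence will follow from Proposition \ref{prop:main}. For distinct indices
$i_1,\dots,i_r,j$, {\em Milnor's invariant} $\mu_{i_1\dots i_r,j}(L)$ is the
coefficient of $X_{i_1}\cdots X_{i_r}$ in $\Gt(l_j)$. For $r=0$ it equals
$1$, since every $\Gt(g)$ has constant term $1$. The expansion used in
\cite{KP}, defined through the reduced group of \cite{HL}, also sends $m_i$
to $1+X_i$. By Lemma \ref{lem:unique}, the two definitions of $\mu$ agree.

\section{Counting trees and commutators}\label{sec:trees}

\subsection{Tree diagrams}
Let $I\subset\{1,\dots,n\}$ and $j\in\{1,\dots,n\}\smallsetminus I$.

\begin{defn}[\cite{KP}]\label{def:tree}
An arrow diagram $A$ is a {\em tree diagram} with leaves on $I$ and trunk on
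$j$ if:
\begin{enumerate}
\item all arrowtails lie on the strings $I$, and all arrowheads on the
strings $I\cup\{j\}$;
\item each string in $I$ carries exactly one arrowtail, which comes after
all arrowheads on that string;
\item from each string in $I$ the arrows lead, in one or more steps, to the
string $j$.
\end{enumerate}
We put $\supp A=I\cup\{j\}$ and $\sgn(A)=(-1)^q$, where $q$ is the number of
arrows pointing to the right.
\end{defn}

Erase the strings outside $\supp A$, and erase each string in $I$ beyond its
arrowtail. What is left is a binary tree $T_A$. (Condition (3), implicit in
\cite{KP}, says that this graph is connected.) Its root is the end of the
trunk, and its leaves are the beginnings of the strings in $\supp A$. The
diagram $A$ is {\em planar} if $T_A$ can be drawn in the plane so that its
leaves, read around the tree from the root, are in increasing order. Let
$\A_{I,j}$ be the set of planar tree diagrams with leaves on $I$ and trunk on
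$j$. The count introduced in \cite{KP} is
$$Z_{I,j}(G)=\sum_{A\in\A_{I,j}}\sgn(A)\,\langle A,G\rangle .$$

Let $B$ and $C$ be tree diagrams with disjoint supports. Adding an arrow from
the end of the trunk of $C$ to the end of the trunk of $B$ gives a tree
diagram $B*C$, with the same trunk as $B$. Every tree diagram with at least
one arrow is uniquely of this form: remove the arrow whose head is the last
one on the trunk.

Write $B<C$ if each element of $\supp B$ is smaller than each element of
$\supp C$. A planar drawing of $T_{B*C}$ consists of planar drawings of $T_B$
and $T_C$ placed side by side. So $B*C$ is planar exactly when $B$ and $C$
are planar and either $B<C$ or $C<B$. The new arrow points to the left in the
first case and to the right in the second.

\subsection{Trees as commutators}
To each tree diagram $A$, planar or not, we assign an element $X_A\in R$.
If $A$ has no arrows and its trunk is on $j$, put $X_A=X_j$. Otherwise put
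$$X_{B*C}=[X_B,X_C]=X_BX_C-X_CX_B .$$
Each monomial of $X_A$ is a product of all the $X_i$ with $i\in\supp A$, in
some order. Therefore
\begin{equation}\label{eq:zero}
X_B\,u\,X_C=0\quad\text{for all }u\in R,\qquad
\text{if }\supp B\cap\supp C\neq\emptyset .
\end{equation}
For a set $K$ of indices, let $X^K$ be the product of the $X_i$, $i\in K$, in
increasing order.

\begin{lem}\label{lem:planar}
The coefficient $c(A)$ of $X^{\supp A}$ in $X_A$ is $\sgn(A)$ if $A$ is
planar, and $0$ otherwise.
\end{lem}

\begin{proof}
This is clear if $A$ has no arrows. Let $A=B*C$. The increasing monomial can
occur in $X_BX_C$ only if $B<C$, and in $X_CX_B$ only if $C<B$. Thus $c(A)$
equals $c(B)c(C)$ if $B<C$, equals $-c(B)c(C)$ if $C<B$, and vanishes
otherwise. The claim follows by induction from the description of planarity
above.
\end{proof}

\begin{ex}
There are four tree diagrams with leaves on $\{2,3\}$ and trunk on $1$. Their
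commutators are
$$[X_1,[X_2,X_3]],\quad [[X_1,X_2],X_3],\quad [X_1,[X_3,X_2]],\quad
[[X_1,X_3],X_2],$$
and $X_1X_2X_3$ occurs in them with coefficients $1,1,-1,0$. The first three
diagrams, with these signs, make up the formula for $Z_{23,1}$ in
\cite[Section 4.1]{KP}. The fourth is not planar.
\end{ex}

\subsection{The expansion of a meridian}
Let $x$ be an arc on the $j$-th string of $G$. Denote by $\T(x)$ the set of
subdiagrams of $G$ which are tree diagrams with trunk on $j$, and whose
arrowheads on the trunk all precede $x$. The subdiagram without arrows is
included. Put
$$M(x)=\sum_{S\in\T(x)}\eps(S)\,X_S\ \in R .$$

\begin{prop}\label{prop:main}
The assignment $x\mapsto 1+M(x)$ defines the Magnus expansion of $G$.
\end{prop}

\begin{proof}
No arrowhead precedes the arc $m_j$, so $M(m_j)=X_j$. For any arc $y$, the
supports of all members of $\T(y)$ contain the string of $y$, so
$M(y)\,u\,M(y)=0$ for all $u\in R$ by \eqref{eq:zero}. In particular,
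$1+M(y)$ is invertible, with inverse $1-M(y)$.

It remains to check the relation \eqref{eq:wirt} of an arrow $a$. Its right
hand side is sent to
$$\bigl(1-\eps M(y)\bigr)\bigl(1+M(x)\bigr)\bigl(1+\eps M(y)\bigr)
=1+M(x)+\eps\,[M(x),M(y)].$$
For the left hand side, the members of $\T(x')$ which do not contain $a$ are
exactly the members of $\T(x)$. If a member contains $a$, then the head of
$a$ is the last one on its trunk. So removing $a$ is a bijection from such
members $B*C$ to the pairs $B\in\T(x)$, $C\in\T(y)$ with disjoint supports.
Summing over these pairs, we get
$$M(x')=M(x)+\eps\sum_{B,C}\eps(B)\,\eps(C)\,[X_B,X_C].$$
By \eqref{eq:zero}, including the pairs whose supports meet does not change
the sum. Hence $M(x')=M(x)+\eps\,[M(x),M(y)]$, as required.
\end{proof}

The proof also covers an arrow with both ends on one string. In that case no
tree contains $a$, no pair has disjoint supports, and $M(x')=M(x)$.

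\section{Properties of the tree invariants}\label{sec:properties}

\subsection{Invariance}
The set $\T(m'_j)$ consists of all tree subdiagrams of $G$ with trunk on $j$.
So Proposition \ref{prop:main} gives
$\Gt(m'_j)=1+\sum_A\langle A,G\rangle X_A$, where $A$ runs over all tree
diagrams with trunk on $j$. By Lemma \ref{lem:planar},
\begin{equation}\label{eq:key}
Z_{I,j}(G)\ \text{ is the coefficient of }\ X^{I\cup\{j\}}\ \text{ in }\
\Gt(m'_j).
\end{equation}

In \cite{KP} these numbers are collected into one sum
$$Z_j(G)=\sum_I\sum_{A\in\A_{I,j}}\sgn(A)\,\langle A,G\rangle\,[T_A].$$
Here $[T_A]$ is the class of $T_A$ modulo the axioms of a diassociative
algebra. The tree is read as a monomial in two products: $T_{B*C}$ stands for
$T_B\dashv T_C$ if $B<C$, and for $T_C\vdash T_B$ if $C<B$. We only need
Loday's normal form \cite[Sections 1--2]{Lo}: the class of a monomial depends
only on the sequence of its letters and on its middle letter. The middle
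letter is found by passing repeatedly to the left factor of $\dashv$ or the
right factor of $\vdash$, so for $T_A$ it is the trunk. Thus all
$A\in\A_{I,j}$ have the same class $t_{I,j}$, and
$Z_j=\sum_I Z_{I,j}\,t_{I,j}$.

\begin{thm}\label{thm:invt}
For all $I$ and $j\notin I$, the number $Z_{I,j}(G)$ depends only on the
ordered (classical or virtual) tangle $L$ represented by $G$. The same holds
for $Z_j(G)$.
\end{thm}

\begin{proof}
A Reidemeister move induces an isomorphism of tangle groups which preserves
all $m_i$ and $m_i'$ (Section \ref{sub:group}). By Lemma \ref{lem:unique} it
preserves $\Gt$, and hence $\Gt(m'_j)$. Now apply \eqref{eq:key}.
\end{proof}

A tree diagram has no arrow with both ends on one string, so these are in
fact invariants of link-homotopy.

\subsection{Identification with Milnor's $\mu$-invariants}

\begin{thm}\label{thm:mu}
Let $I=\{i_1<\dots<i_r\}$ and $j<i_1$. For every ordered (classical or
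virtual) tangle $L$,
$$Z_{I,j}(L)=\mu_{i_1\dots i_r,j}(L).$$
\end{thm}

\begin{proof}
By \eqref{eq:last} we have
\begin{equation}\label{eq:conj}
\Gt(m'_j)=1+\Gt(l_j^{-1})\,X_j\,\Gt(l_j).
\end{equation}
The monomial $X^{I\cup\{j\}}=X_jX_{i_1}\cdots X_{i_r}$ arises on the right in
only one way: from the constant term $1$ of $\Gt(l_j^{-1})$ and the monomial
$X_{i_1}\cdots X_{i_r}$ of $\Gt(l_j)$. So its coefficient is
$\mu_{i_1\dots i_r,j}(L)$. By \eqref{eq:key} it is also $Z_{I,j}(L)$.
\end{proof}

\begin{rem}
The same argument handles any position of the trunk. Let $\sigma$ be the
anti-automorphism of $R$ with $\sigma(X_i)=-X_i$. Then
$g\mapsto\sigma(\Gt(g^{-1}))$ is a Magnus expansion, so
$\Gt(l_j^{-1})=\sigma(\Gt(l_j))$ by Lemma \ref{lem:unique}. If exactly $k$
elements of $I$ are smaller than $j$, then \eqref{eq:key} and \eqref{eq:conj}
give
$$Z_{I,j}(L)=(-1)^k\,\mu_{i_k\dots i_1,j}(L)\;
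\mu_{i_{k+1}\dots i_r,j}(L).$$
This also follows from Theorem \ref{thm:mu} and the product and reflection
rules of \cite[Proposition 4.2]{KP}.
\end{rem}

\end{document}
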